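\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{The Optimal Error of Quantum Fingerprinting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantum fingerprinting, two players who share neither randomness nor
entanglement each send one quantum message to a referee, who must decide whether
their $n$-bit inputs are equal. For error probability $\eps=2^{-L}\ge 2^{-n}$,
the number of qubits needed was known to lie between $\Omega(L+\log n)$ and
$O(L\log n)$, and Lalonde, Mande, and de Wolf asked for the true value. We show
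that it is $\Theta(L\log(2n/L))$ for all $2^{-n}\le\eps\le 1/3$, and that it is
$(1+o(1))\,L\log_2(n/L)$ whenever $L$ and $n/L$ tend to infinity. So the
permutation test of Buhrman, Cleve, Watrous, and de Wolf is optimal among all
encodings and measurements, including the leading constant. Our main theorem
gives the same lower bound for every total Boolean function with $2^n$ distinct
rows. We also obtain tight bounds for messages of unequal length and for
equality among many players.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fingerprinting}

The simultaneous message model was introduced by Yao~\cite{Yao}. Alice holds an
input $x$ and Bob holds an input $y$. Each sends a single message to a referee,
who must output $f(x,y)$. The players may toss private coins, but they share no
randomness. The basic problem in this model is the equality function $\EQ_n$ on
$n$-bit strings, and the messages used for it are called \emph{fingerprints}.

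At constant error, classical fingerprints have length
$\Theta(\sqrt n)$~\cite{Amb,NS,BK}. The lower bound of Babai and
Kimmel~\cite{BK} is a sampling argument, of the kind that Alth\"ofer~\cite{Alt}
used for mixed strategies. A short list of independent samples of Alice's
message behaves like the whole distribution against every message of Bob. The
list must then determine $x$, so it cannot be too short.

Quantum fingerprints are exponentially shorter. Buhrman, Cleve, Watrous, and
de Wolf~\cite{BCWW} encode the $2^n$ inputs as nearly orthogonal states on
$\log n+O(1)$ qubits, and the referee compares two such states with a swap test.
This is a standard example of an unconditional quantum advantage, and it has
been adapted to optical systems and implemented~\cite{AL,Guan}.

\subsection{The small-error regime}

Let $\eps$ be the allowed error probability, and write $L=\log(1/\eps)$. By
sending $O(L)$ copies of their fingerprints, the players achieve error $\eps$
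with $O(L\log n)$ qubits~\cite{BCWW}. If Alice may talk to Bob directly, then
repetition is wasteful, since $O(L+\log n)$ bits are enough. This leads to the
question that we study: \emph{must simultaneous quantum messages pay the product
of $L$ and $\log n$, or only the sum?}

The question was posed by Lalonde, Mande, and de Wolf~\cite[Section~7]{LMW}.
They determined the small-error complexity of equality in several one-way
models, and left the simultaneous model open. To the best of our knowledge, the
strongest lower bound so far is $\Omega(L+\log n)$ for $L\le n$, which holds
even for interactive protocols~\cite{BW,LMW}. At $\eps=1/n$, for example, the
gap is between $\log n$ and $\log^2 n$.

There are several related results. Buhrman et al.\ improved on repeated swap
tests by projecting all the copies onto the symmetric subspace. They proved that
this \emph{permutation test} is nearly optimal for comparing copies of two
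arbitrary states, and they point out that this is a more general problem than
comparing fingerprints from a known set~\cite[Section~4]{BCWW}. Their bound also
leaves open whether the players could do better with other messages. Scott,
Walgate, and Sanders~\cite{SWS} studied optimal errors for small input lengths.
Suruga~\cite{Sur} showed that the advantage of fingerprinting disappears from
the asymptotic rate of solving many instances at once.

\subsection{Our contribution}

We show that the product is necessary. For all $2^{-n}\le\eps\le1/3$, the
optimal total number of qubits for $\EQ_n$ is
\[
\Theta\bigl(L\log(2n/L)\bigr),
\]
and it is $(1+o(1))L\log(n/L)$ when $L\to\infty$ and $n/L\to\infty$
(Theorem~\ref{thm:eq}). In particular, error $1/n$ costs $(1+o(1))\log^2 n$
qubits. The upper bound comes from the permutation test. What is new is the
lower bound, which allows mixed states, two-sided error, and any measurement.

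Our main theorem (Theorem~\ref{thm:main}) applies to every total Boolean
function. It implies that, among all functions with $2^n$ distinct rows,
equality is asymptotically the cheapest. It also bounds the Holevo information
of the messages, and not only their length.

The proof considers $k$ independent samples of the two messages. Unlike
classical samples, these cannot be written down, but we can follow how much
information they carry. Given two blocks of $k$ samples, we run the referee's
test across the blocks. This reveals, with error about $\eps^{2k}$, whether the
blocks came from the same input. So the blocks share about $2kL$ bits, and each
doubling of $k$ lowers the information per sample by about $L$. We can double
about $\log(n/L)$ times, and the information cannot become negative.

We also give tight bounds for messages of unequal length and for equality among
$m$ players, and we show that any constant advantage over guessing requires
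$(2-o(1))\log n$ qubits. Finally, we record the answer $\Theta(\sqrt{nL})$ to
the classical version of the question in~\cite{LMW}.

\section{The Simultaneous Message Model}

All logarithms are to base two. Throughout, $f:\mathcal X\times\mathcal
Y\to\{0,1\}$ is a non-constant total function on finite sets. We view $f$ as a
matrix, and define $n(f)$ to be the logarithm of its number of distinct rows or
distinct columns, whichever is larger. Thus $n(\EQ_n)=n$.

\begin{definition}
A \emph{protocol} consists of density operators $\rho_x$ on a system $A$,
density operators $\sigma_y$ on a system $B$, and an operator $0\le M\le I$ on
$AB$. It \emph{computes $f$ with error $\eps$} if the acceptance probability
$p(x,y)=\tr\bigl(M(\rho_x\otimes\sigma_y)\bigr)$ satisfies
$|p(x,y)-f(x,y)|\le\eps$ for all $x$ and $y$.
\end{definition}

The message lengths are $q_A=\log\dim A$ and $q_B=\log\dim B$, and the
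\emph{cost} is $q=q_A+q_B$. Rounding up to whole qubits adds less than two to
the cost. We write $Q_\eps(f)$ for the least cost of a protocol that computes
$f$ with error $\eps$.

\subsection{Information}

We use $H$ for von Neumann entropy, $D$ for relative entropy, and
\[
I(E;F)=H(E)+H(F)-H(EF)=D(\tau_{EF}\,\|\,\tau_E\otimes\tau_F)
\]
for the mutual information in a state $\tau$. We use strong subadditivity, data
processing, and Pinsker's inequality in their standard forms~\cite{Wat}.

Let $\kappa_A$ be the maximum of $I(X;A)$ over all distributions of Alice's
input $X$, where $A$ is in the state $\rho_X$. Define $\kappa_B$ in the same
way, and call $\kappa=\kappa_A+\kappa_B$ the \emph{Holevo information} of the
protocol. We have $\kappa_A\le q_A$ and $\kappa_B\le q_B$. Since $f$ is
non-constant, a protocol with error below $1/2$ has $\kappa>0$ and $q\ge1$.

We measure the error by three quantities:
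\[
L=\log\frac1\eps,\qquad \ell=\log\frac{1-\eps}{\eps},\qquad
\Lambda=(1-2\eps)\,\ell .
\]
For $0<\eps\le1/3$ we have $L/5\le\Lambda\le\ell\le L$, and $\Lambda/L\to1$ as
$\eps\to0$.

\subsection{Constant error}

We first treat errors close to $1/2$. In the one-way model,
$\frac12\log n+O(1)$ qubits suffice for equality at constant error
(see~\cite{LMW}). In a simultaneous protocol of logarithmic cost, each of the
two messages must be twice as long as this.

\begin{theorem}\label{thm:const}
If $f$ has $N$ distinct rows, then every protocol for $f$ with error $\eps<1/2$
satisfies
\[
(1-2\eps)^2\log N=O(q_A\,2^{q_B}).
\]
Hence $Q_\eps(\EQ_n)\ge2\log n-2\log\log n-O(1)$ for every fixed $\eps<1/2$.
\end{theorem}

\begin{proof}
We use two facts about a standard Gaussian vector $g$. Sudakov's
inequality~\cite[Theorem~7.4.1]{Ver} states that if $N$ vectors $w_x$ are at
pairwise Euclidean distance at least $\Delta$, then
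$\E\max_x\langle g,w_x\rangle=\Omega(\Delta\sqrt{\log N})$. For Hermitian
$d\times d$ matrices $M_i$, we have
$\E\,\lambda_{\max}(\sum_i g_iM_i)\le(2\|\sum_iM_i^2\|\ln d)^{1/2}$
by~\cite[Theorem~4.6.1]{Tro}.

Let $w_x=\tr_A\bigl(M(\rho_x\otimes I)\bigr)$, so that
$p(x,y)=\tr(w_x\sigma_y)$. Distinct rows give operators at distance at least
$1-2\eps$ in operator norm, and so also in Frobenius norm. Write
$M=\sum_iM_i\otimes E_i$, where $(E_i)$ is an orthonormal basis of the Hermitian
operators on $B$. The coordinates of $w_x$ in this basis are $\tr(\rho_xM_i)$,
so $\langle g,w_x\rangle\le\lambda_{\max}(\sum_ig_iM_i)$. Moreover
$\sum_iM_i^2=\tr_B(M^2)\le2^{q_B}I$. The two facts now give the first claim.

For the second claim we may assume that $q\le2\log n$. The first claim then
gives $q_B\ge\log n-\log\log n-O(1)$, and the same holds for $q_A$ by symmetry.
\end{proof}

\section{Fingerprinting with Small Error}

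\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/3$. If a protocol with Holevo information $\kappa$ computes the
total function $f$ with error $\eps$, then
\[
\kappa+1\ \ge\ \Lambda\cdot\log\frac{n(f)}{800\,\kappa}.
\]
Since $\kappa\le q$, the same inequality holds with the cost $q$ in place of
$\kappa$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\subsection{Consequences of the main theorem}

\begin{corollary}\label{cor:lower}
Let $n=n(f)$ and $2^{-n}\le\eps\le1/3$. Then $Q_\eps(f)=\Omega(L\log(2n/L))$. If
$L\to\infty$ and $n/L\to\infty$, then every protocol for $f$ with error $\eps$
satisfies
\[
q\ \ge\ \kappa\ \ge\ (1-o(1))\,L\log(n/L).
\]
\end{corollary}

\begin{proof}
Let $r=n/L\ge1$ and $t=q/L$. Since $q+1\le2q$ and $\Lambda\ge L/5$,
Theorem~\ref{thm:main} gives $r\le800\,t\,2^{10t}$. This implies both
$t>1/1600$ and $t\ge(\log r-10)/11$, so $t=\Omega(\log 2r)$.

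For the second claim we may assume that $\kappa\le L\log r$. Then
\[
\kappa+1\ge\Lambda(\log r-\log\log r-\log800)=(1-o(1))L\log r.\qedhere
\]
\end{proof}

Read in the other direction, the theorem is a simulation result. Once the error
is inverse polynomial in the dimension of the messages, quantum messages save
only a constant factor over deterministic ones.

\begin{corollary}
Suppose that a total function $f$ has a protocol of cost $q$ and error
$\eps\le\min\{1/3,2^{-q/t}\}$, where $t\ge1$. Then $f$ has a deterministic
classical simultaneous protocol of cost $2^{O(t)}q$.
\end{corollary}

\begin{proof}
We may take $\eps=\min\{1/3,2^{-q/t}\}$. Then $(q+1)/\Lambda\le10t$, so
$n(f)\le800\,q\,2^{10t}$. Alice names her row and Bob names his column.
\end{proof}

\begin{remark}
The bound on $\kappa$ is the relevant one for optical protocols. There the
messages are coherent states, and efficiency is measured by the information that
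reaches the referee~\cite{AL,AT}. Finitely many pure states span a
finite-dimensional space, so Corollary~\ref{cor:lower} applies to them.
\end{remark}

\subsection{A matching protocol}

We now recall the permutation test of~\cite{BCWW}, in a form that allows any
number of players. For $0<\gamma\le1$ there are $2^n$ unit vectors $h_x$ in
dimension $d=\lceil4n/\gamma^2\rceil$ with $|\langle h_x,h_y\rangle|\le\gamma$
for all $x\ne y$~\cite[Section~3]{BCWW}. A player with input $x$ who \emph{sends
$a$ copies} transmits $h_x^{\otimes a}$. This vector lies in the symmetric
subspace, so the length of the message is
\begin{equation}\label{eq:length}
\log\binom{d+a-1}{a}\le a\log\bigl(e(1+d/a)\bigr).
\end{equation}
The referee receives $N$ copies in total. He measures the projector $P$ onto the
symmetric subspace of all $N$ registers, and accepts on that outcome.

\begin{lemma}\label{lem:perm}
If all inputs are equal, then the referee accepts with certainty. If there are
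$w$ distinct inputs, represented by $N_1,\dots,N_w$ copies, then he accepts with
probability at most
\[
\bigl(1+(w-1)\gamma\bigr)^N\,\frac{N_1!\cdots N_w!}{N!}.
\]
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $T$ map the standard basis of
$\mathbb C^w$ to the $w$ fingerprints. Then $T^*T$ is their Gram matrix, so
$\|T\|^2\le1+(w-1)\gamma$. The received state is $T^{\otimes N}v$, where $v$ is
a tensor product of basis vectors with multiplicities $N_1,\dots,N_w$.
Symmetrization commutes with $T^{\otimes N}$, and
$\|Pv\|^2=N_1!\cdots N_w!/N!$.
\end{proof}

\begin{theorem}\label{thm:eq}
The complexity of equality is as follows.
\begin{enumerate}
\item If $2^{-n}\le\eps\le1/3$, then $Q_\eps(\EQ_n)=\Theta(L\log(2n/L))$.
\item If $L\to\infty$ and $n/L\to\infty$, then
$Q_\eps(\EQ_n)=(1+o(1))L\log(n/L)$.
\item If $\eps\in(1/3,1/2)$ is fixed, then $Q_\eps(\EQ_n)=(2+o(1))\log n$.
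\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Corollary~\ref{cor:lower} and Theorem~\ref{thm:const}.

For the first two upper bounds, let $r=n/L$ and $\gamma=1/\log(8r)\le1/3$, and
let both players send $a$ copies. By Lemma~\ref{lem:perm}, the error is at most
\[
(1+\gamma)^{2a}\Big/\binom{2a}{a}\le(2a+1)\Bigl(\frac{1+\gamma}{2}\Bigr)^{2a}.
\]
Let $a$ be the least integer with $a\ge L/2$ for which the right-hand side is at
most $\eps$. Then $a=O(L)$, and $2a=(1+o(1))L$ if $L,r\to\infty$. Since
$d/a=O(r\log^2(8r))$, the cost is at most $2a(\log r+2\log\log(8r)+O(1))$
by~\eqref{eq:length}.

For the third, take $a=1$ and a constant $\gamma$ with $(1+\gamma)^2\le3\eps$.
When the test passes, the referee accepts with probability $2/3$. The error is
then $1/3$ on equal inputs and at most $(1+\gamma)^2/3$ on unequal inputs, and
the cost is $2\log n+O(1)$.
\end{proof}

For $\eps<2^{-n}$ the complexity is $\Theta(n)$, by monotonicity in $\eps$ and
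the trivial protocol.

\section{The Proof of the Main Theorem}\label{sec:proof}

We start with the case of equality with one-sided error, which contains the main
idea. We then make two extensions. Lemma~\ref{lem:diag} handles two-sided error,
for any function that contains an approximate copy of the equality matrix.
Lemma~\ref{lem:find} shows that every total function with a cheap protocol
contains such a copy.

The following notation is used throughout. Given a finite list of input pairs
$(x_z,y_z)$, draw a uniformly random index $Z$, and prepare independent copies
$C_i=A_iB_i$ of the state $\rho_{x_Z}\otimes\sigma_{y_Z}$. We call these copies
\emph{samples}. We write $C^k$ for a block of $k$ samples, and $\tilde C^k$ for
a second block that is disjoint from the first. Define
\[
\chi_k=I(Z;C^k),\qquad c_k=\chi_k/k\ge0,
\]
so that $c_k$ is the information per sample. Given $Z$, all systems are in a
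product state. Hence $H(C^k)=\chi_k+kH(C_1|Z)$, which gives
\begin{equation}\label{eq:double}
c_k-c_{2k}=\frac{2\chi_k-\chi_{2k}}{2k}=\frac{I(C^k;\tilde C^k)}{2k}.
\end{equation}
For the same reason, subadditivity gives
\begin{equation}\label{eq:start}
c_1=I(Z;A_1B_1)\le I(Z;A_1)+I(Z;B_1)\le\kappa .
\end{equation}
Telescoping the information in many copies is a familiar step in correlation
rounding and in de Finetti theorems~\cite{RT,BH}. Here we telescope over blocks
of doubling size, and use the protocol to bound every term from below.

The \emph{crossed test} on $C^k\tilde C^k$ applies the referee's measurement to
the $2k$ disjoint pairs $A_i\tilde B_i$ and $\tilde A_iB_i$, where $1\le i\le
k$. Let $P_k$ be the distribution of its outcome in $\{0,1\}^{2k}$ on the joint
state of the two blocks. Let $P'_k$ be the distribution on the product of their
marginals. By data processing,
\begin{equation}\label{eq:dp}
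I(C^k;\tilde C^k)\ge D(P_k\,\|\,P'_k).
\end{equation}
Both distributions are mixtures of product distributions.
\begin{itemize}
\item Under $P_k$, one index $z$ is drawn, and all $2k$ bits have mean
$p(x_z,y_z)$.
\item Under $P'_k$, two independent indices $z,z'$ are drawn. Then $k$ bits have
mean $p(x_z,y_{z'})$, and $k$ bits have mean $p(x_{z'},y_z)$.
\end{itemize}

\subsection{Example: equality with one-sided error}

Suppose that a protocol always accepts equal inputs, and accepts unequal inputs
with probability at most $\eps$, where $L\le n$. Take $x_z=y_z=z$ for
$z\in\{0,1\}^n$. Under $P_k$, all $2k$ tests accept. Under $P'_k$, this happens
with probability at most $2^{-n}+\eps^{2k}$. So if $2kL\le n$, then
\[
D(P_k\,\|\,P'_k)\ge-\log(2^{-n}+\eps^{2k})\ge2kL-1.
\]
By~\eqref{eq:double} and~\eqref{eq:dp}, we get $c_k-c_{2k}\ge L-1/(2k)$. We sum
this over $k=1,2,4,\dots,2^{s-1}$, where $s=\lfloor\log(n/L)\rfloor$, and
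apply~\eqref{eq:start}. The result is
\[
q\ \ge\ \kappa\ \ge\ L\lfloor\log(n/L)\rfloor-1 .
\]

\subsection{The general proof}

\subsubsection{Protocols with two-sided error}

With two-sided error, a few of the tests may reject under $P_k$. We therefore
count the tests that accept.

\begin{lemma}\label{lem:test}
Let $P$ and $P'$ be distributions on $\{0,1\}^N$, and let $0<\eps\le1/3$.
Suppose that every bit has mean at least $1-\eps$ under $P$. Suppose that $P'$
is a mixture of product distributions, and that the components in which some bit
has mean greater than $\eps$ have total weight at most $2^{-N\ell}$. Then
\[
D(P\,\|\,P')\ge N\Lambda-1 .
\]
\end{lemma}

\begin{proof}
The Donsker--Varadhan inequality, which follows from Jensen's inequality, states
that $D(P\|P')\ge\E_P\,\varphi-\log\E_{P'}2^{\varphi}$ for every real function
$\varphi$. Let $\varphi$ be $2\ell$ times the number of ones. Then
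$\E_P\,\varphi\ge2\ell N(1-\eps)$. A bit $b$ with mean at most $\eps$ satisfies
\[
\E\,2^{2\ell b}\le1-\eps+\eps\Bigl(\frac{1-\eps}{\eps}\Bigr)^2=2^{\ell}.
\]
Therefore
$\E_{P'}2^\varphi\le2^{N\ell}+2^{-N\ell}\cdot2^{2N\ell}=2^{N\ell+1}$, and so
\[
D(P\|P')\ge2\ell N(1-\eps)-N\ell-1=N\Lambda-1.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{$\delta$-diagonal} of $f$ is a non-empty finite list of pairs
$(x_z,y_z)$ such that $f(x_z,y_z)=1$ for every $z$, and
$\Pr[f(x_z,y_{z'})=1]\le\delta$ for independent uniform indices $z$ and $z'$.
\end{definition}

\begin{lemma}\label{lem:diag}
Suppose that $f$ or $1-f$ has a $\delta$-diagonal. Let $0<\eps\le1/3$, and let
$s\ge1$ be an integer with $2^s\ell\le\log(1/(2\delta))$. Then every protocol
for $f$ with error $\eps$ satisfies $\kappa\ge s\Lambda-1$.
\end{lemma}

\begin{proof}
Replacing $M$ by $I-M$ gives a protocol for $1-f$, so we may assume that the
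diagonal belongs to $f$. Use it as the list of input pairs, and let
$k\le2^{s-1}$. Under $P_k$, every bit has mean at least $1-\eps$. Under $P'_k$,
all means are at most $\eps$ unless $f(x_z,y_{z'})=1$ or $f(x_{z'},y_z)=1$. This
event has probability at most $2\delta\le2^{-2k\ell}$. We apply
Lemma~\ref{lem:test} with $N=2k$, and then~\eqref{eq:double}
and~\eqref{eq:dp} give
\[
c_k-c_{2k}\ge\Lambda-\frac1{2k}.
\]
Summing over $k=1,2,4,\dots,2^{s-1}$ gives $c_1\ge s\Lambda-1$, and the lemma
follows from~\eqref{eq:start}.
\end{proof}

\subsubsection{Functions with many distinct rows}

Lemma~\ref{lem:diag} is useful when $\delta$ is exponentially small. To find
such a diagonal, we look for a set of rows on which every column is almost
constant. These are the \emph{good sets} of Malliaris and Shelah~\cite{MS}. We
obtain one by balancing the size of the set against the information in Alice's
message. As in Nayak's bound for random access codes~\cite{Nay}, the point is
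that revealing a bit which can be decoded from the message lowers that
information.

\begin{lemma}\label{lem:find}
Suppose that $f$ has $2^n$ distinct rows, where $n$ need not be an integer, and
that $f$ has a protocol with error $0<\eps\le1/3$ and Holevo information
$\kappa$. If $R:=n/(2\kappa)\ge400$, then $f$ or $1-f$ has a $\delta$-diagonal
with $\delta=4\cdot2^{-RL/100}$.
\end{lemma}

\begin{proof}
By discarding duplicates, we may assume that the rows indexed by $\mathcal X$
are distinct. For non-empty $S\subseteq\mathcal X$, let $J(S)=I(X;A)$, where $X$
is uniform on $S$. Choose $S$ to maximize
\[
\Phi(S)=\log|S|-R\cdot J(S).
\]
We have $\Phi(S)\ge\Phi(\mathcal X)\ge n-R\kappa>0$, and so $|S|\ge2$.

\medskip\noindent\emph{Every column is almost constant on $S$.}
Fix a column $y$ that is not constant on $S$, and let $V=f(X,y)$. Let $v$ be a
value of $V$ whose probability $\pi$ satisfies $0<\pi\le1/2$. The column splits
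$S$ into non-empty sets $S_0$ and $S_1$, and maximality gives
$\Phi(S)\ge\E\,\Phi(S_V)$. Writing $h$ for the binary entropy, we have
\[
\log|S|-\E\log|S_V|=h(\pi),\qquad
J(S)-\E\,J(S_V)=I(X;A)-I(X;A|V)=I(V;A).
\]
Therefore
\begin{equation}\label{eq:split}
R\cdot I(V;A)\le h(\pi)\le\pi\log(e/\pi)\le\tfrac52\,\pi\log(1/\pi).
\end{equation}

Next we bound $I(V;A)$ from below. Run the referee on $A$ and the fixed state
$\sigma_y$, and let $W$ indicate that he outputs $v$. Put
$\alpha=\Pr[W=1\mid V=v]$ and $\beta=\Pr[W=1]$. Correctness of the protocol
gives
\[
\alpha\ge\tfrac23,\qquad\beta\le\pi+\eps,\qquad
\alpha-\beta\ge(1-\pi)(1-2\eps)\ge\tfrac16 .
\]
Let $D_0$ be the relative entropy of a bit with mean $\alpha$ with respect to a
bit with mean $\beta$. The mutual information $I(V;W)$ is an average of two
non-negative relative entropies, and $D_0$ occurs in it with weight $\pi$. Hence
$I(V;A)\ge I(V;W)\ge\pi D_0$.

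Let $u=\min\{\log(1/\pi),L\}\ge1$, so that $\beta\le2^{1-u}$. If $u\ge3$, then
\[
D_0\ge\alpha\log(1/\beta)-h(\alpha)\ge\tfrac23(u-1)-1\ge u/9 .
\]
If $u<3$, then Pinsker's inequality gives
$D_0\ge2(\alpha-\beta)^2\log e\ge0.08\ge u/40$. In both cases
$I(V;A)\ge\pi u/40$, and so~\eqref{eq:split} yields
\[
Ru\le100\log(1/\pi).
\]
Since $R>100$, we cannot have $u=\log(1/\pi)$. So $u=L$, and
$\pi\le\theta:=2^{-RL/100}$.

\medskip\noindent\emph{Constructing the diagonal.}
We have shown that every column $y$ has a value $g(y)$ such that $f(x,y)\ne
g(y)$ for at most $\theta|S|$ elements $x\in S$. The rows are distinct, so at
most one of them equals $g$. For every other $x\in S$, choose a column $y(x)$
with $f(x,y(x))\ne g(y(x))$. There is a bit $b$ such that the set $S'$ of those
$x$ with $f(x,y(x))=b$ has size at least $(|S|-1)/2\ge|S|/4$.

For each $x'\in S'$ we have $g(y(x'))=1-b$. So at most
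$\theta|S|\le4\theta|S'|$ elements $x\in S'$ satisfy $f(x,y(x'))=b$. The pairs
$(x,y(x))$ with $x\in S'$ therefore form a $4\theta$-diagonal, of $f$ if $b=1$
and of $1-f$ if $b=0$.
\end{proof}

\subsubsection{Combining the lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By exchanging the players if necessary, we may assume that $f$ has $2^n$
distinct rows, where $n=n(f)$. Let $R=n/(2\kappa)$. If $R<400$, then the
right-hand side of the claimed inequality is negative, and we are done.

Otherwise $RL\ge600$, and the diagonal from Lemma~\ref{lem:find} satisfies
\[
\log\frac1{2\delta}=\frac{RL}{100}-3\ \ge\ \frac{RL}{200}\ \ge\
\frac{R}{200}\,\ell .
\]
So Lemma~\ref{lem:diag} applies with $s=\lfloor\log(R/200)\rfloor\ge1$. It gives
\[
\kappa+1\ge s\Lambda\ge\Lambda\log\frac{R}{400}
=\Lambda\log\frac{n}{800\,\kappa}.\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Messages of unequal length}

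A long message from Bob can compensate for a short message from Alice, but only
by a logarithmic factor.

\begin{theorem}\label{thm:asym}
Let $2^{-n}\le\eps\le1/3$. Every protocol for $\EQ_n$ with error $\eps$
satisfies, for every integer $t\ge1$,
\[
\Lambda\log(n/L)-2\ \le\ t\,\kappa_A+(t+1)2^{1-t}\kappa .
\]
In particular,
$\Lambda\log(n/L)-2\le\bigl(3\lceil\log(q/q_A)\rceil+2\bigr)\,q_A$.
\end{theorem}

\begin{proof}
We use the samples of Section~\ref{sec:proof}, with $x_z=y_z=z\in\{0,1\}^n$. Let
$c^A_k=I(Z;A^k)/k$. The increment
$\chi_{k+1}-\chi_k=H(C_{k+1}|C^k)-H(C_1|Z)$ is non-increasing in $k$ by strong
subadditivity. So $\chi_k$ is concave, and $c_k$ is non-increasing. The same
argument shows that $c^A_k$ is non-increasing.

Let $k\le n/L$. We apply the referee's measurement to the $k$ pairs $A_iB_i$,
both on the joint state of $A^kB^k$ and on the product of its marginals. In the
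product state the two inputs coincide with probability $2^{-n}\le2^{-k\ell}$.
So Lemma~\ref{lem:test} and data processing give $I(A^k;B^k)\ge k\Lambda-1$.

Let $w=2^t$, and split $A^{wk}$ into $w$ blocks of size $k$. Each block has the
same joint state with $B^k$. Strong subadditivity gives
$H(A^{wk}|B^k)\le wH(A^k|B^k)$, and hence
\begin{align*}
w\,I(A^k;B^k)&\le wH(A^k)-H(A^{wk})+I(A^{wk};B^k)\\
&=wk\,(c^A_k-c^A_{wk})+I(A^{wk};B^k).
\end{align*}
We bound the last term by data processing and the concavity of $\chi$:
\begin{align*}
I(A^{wk};B^k)\le I(C^{wk};\tilde C^k)&=\chi_k-(\chi_{wk+k}-\chi_{wk})\\
&\le\chi_k-(\chi_{2wk}-\chi_{wk})/w\\
&=k(c_k+c_{wk}-2c_{2wk})\ \le\ 2k(c_k-c_{2wk}).
\end{align*}
Combining these bounds and dividing by $wk$ gives
\[
\Lambda-\frac1k\le(c^A_k-c^A_{wk})+\frac2w\,(c_k-c_{2wk}).
\]
We sum this over all $k=1,2,4,\dots$ with $k\le n/L$. There are at least
$\log(n/L)$ such values, and their reciprocals sum to less than two. On the
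right, the first differences telescope to at most $t\,c^A_1\le t\kappa_A$. The
second differences telescope to at most $(t+1)c_1\le(t+1)\kappa$. This proves
the first claim. For the second, take $t=\lceil\log(q/q_A)\rceil$.
\end{proof}

The logarithmic gain is attained. Let Alice send $a$ copies and Bob send $b$
copies, where $a\le b\le\sqrt n$, and take $\gamma=a/(4(a+b))$. The messages
have lengths $O(a\log n)$ and $O(b\log n)$. By Lemma~\ref{lem:perm}, the error
is at most
\[
e^{a/4}\Big/\binom{a+b}{a}\le(1+b/a)^{-a/2}.
\]
By Theorem~\ref{thm:asym}, the exponent $a\log(1+b/a)$ is optimal for these
lengths, up to a constant factor.

\subsection{Equality among many players}

Now suppose that $m$ players each hold an $n$-bit string and send one message.
The referee must decide whether all the strings are equal. As before, the
players share neither randomness nor entanglement.

\begin{theorem}
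Let $n$ be sufficiently large, $2\le m\le\sqrt n$, and
$2^{-\sqrt n}\le\eps\le1/3$. The optimal length of the longest message is
\[
\Theta\Bigl(\log n\cdot\Bigl(1+\frac{L}{\log m}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Suppose that every message has length at most $q_0$. Giving the same input to
all players but the first yields a protocol for $\EQ_n$, in which one message
has length at most $q_0$ and the cost is at most $mq_0$.
Theorem~\ref{thm:asym} with $t=\lceil\log m\rceil$ gives
$(3t+2)q_0\ge(L\log n)/10-2$. Theorem~\ref{thm:const}, with the first player in
the role of Bob, gives $n=O(mq_02^{q_0})$, and so $q_0=\Omega(\log n)$. Together
these prove the lower bound.

For the upper bound, take $\gamma=m^{-3}$, and let every player send
$a=\lceil4L/\log m\rceil$ copies. Each message has length $O(a\log n)$. If the
inputs are not all equal, then $a\le N_1\le(m-1)a$ in Lemma~\ref{lem:perm}. So
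the referee accepts with probability at most
\[
e^{a/m}\Big/\binom{ma}{a}\le(e^{1/m}/m)^a\le m^{-a/4}\le\eps.\qedhere
\]
\end{proof}

\subsection{Comparison with classical fingerprints}

The question in~\cite{LMW} was also asked for classical messages. This case only
requires tracking the error in the arguments of Babai and Kimmel~\cite{BK}, and
it may be known. We include it in order to compare the two models.

\begin{theorem}
For $2^{-n}\le\eps\le1/3$, the classical private-coin simultaneous complexity of
$\EQ_n$ is $\Theta(\sqrt{nL})$.
\end{theorem}

\begin{proof}
For the upper bound, let $t=\lceil4L\rceil$. By the Gilbert--Varshamov bound, we
can encode the inputs with a binary code of relative distance at least $1/4$ and
length $tw^2$, where $w=O(\sqrt{n/L})$. Arrange each codeword as $t$ matrices of
size $w\times w$. For each matrix independently, Alice sends a random row and
Bob sends a random column, together with their indices. The referee rejects if
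some row and column disagree where they cross. If the codewords differ in a
fraction $\delta_i$ of matrix $i$, then unequal inputs are accepted with
probability $\prod_i(1-\delta_i)\le e^{-t/4}\le\eps$. The cost is
$O(tw)=O(\sqrt{nL})$.

For the lower bound, we may assume that $n\ge9$, and, after a constant number of
repetitions, that $9\le L\le n$. Let $c$ be the cost. We make the referee
deterministic by having him output his likelier answer. The error is then at
most $\eta=2\eps\le2^{-8}$.

Fix $x$. Call a message of Bob \emph{decided} if, against Alice's random
message, the referee gives one particular answer with probability at least
$1-\sqrt\eta$. Draw $k=\lfloor8c/(L-1)\rfloor+1$ samples of Alice's message. For
a decided message, that answer fails to get a strict majority among the samples
with probability at most $2^k\eta^{k/4}\le\eta^{k/8}<2^{-c}$. So some list of
$k$ samples gives the right majority for every decided message.

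For each $y$, Markov's inequality shows that Bob's message is decided, with
answer $\EQ_n(x,y)$, with probability at least $1-\sqrt\eta>1/2$. The list
therefore determines $x$, and so $n\le kc\le8c^2/(L-1)+c$. Since $L\le n$, this
gives $c=\Omega(\sqrt{nL})$.
\end{proof}

So the cost per unit of $L$ is $\Theta(\sqrt{n/L})$ for classical messages and
$\Theta(\log(2n/L))$ for quantum messages.

\section{Discussion and Open Problems}

We have determined the quantum simultaneous complexity of equality up to a
constant factor for every error $\eps\le1/3$. We have also found its leading
constant when $L$ and $n/L$ both grow, and for fixed $\eps\in(1/3,1/2)$. For a
fixed $\eps\le1/3$, our upper and lower bounds on the coefficient of $\log n$ do
not coincide. The permutation test uses a whole number of copies, which suggests
that this coefficient may be an integer-valued step function of $\eps$. Our
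entropy argument does not detect such steps.

Theorem~\ref{thm:main} concerns total functions. Totality is used in
Lemma~\ref{lem:find}, and in the crossed test, where the referee must be
reliable on the pairs $(x_z,y_{z'})$. We do not know whether a similar
simulation holds for partial functions.

Finally, Theorem~\ref{thm:eq} and a union bound solve $k$ instances of $\EQ_n$,
for $2\le k\le2^n$, with constant overall error and
$O(k\log k\cdot\log(2n/\log k))$ qubits. This has the order of the asymptotic
rate in~\cite{Sur} when $k$ is exponential in $n$. It would be interesting to
know whether it is optimal throughout the range.

\end{document}
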